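\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}_2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{\mathrm{O}}^+}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Nef cones and slope inequalities]{Nef cones and slope inequalities for K3 surfaces of degree two and cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J15, 14J28, 14C20, 11F55.}
\keywords{K3 surfaces, cubic fourfolds, nef cone, slope, Heegner divisors.}

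\begin{abstract}
We determine the cone of complete curves, and dually the nef cone, of the moduli space $\F$ of K3 surfaces of degree two and of the period space of cubic fourfolds. The main step is a sharp slope inequality: a one-parameter family of K3 surfaces of degree two which is not generically unigonal has at most $5\deg\lambda$ unigonal fibers. We deduce that on each of the two spaces exactly three irreducible Noether--Lefschetz divisors fail to be nef. We also raise the lower bound for the slope of effective divisors on $\F$ from $1/1984$ to $166/75$, the known upper bound being $150/57$. In particular, the anticanonical class of $\F$ is not pseudo-effective.
\end{abstract}

\maketitle

\section{Introduction}

The cone of curves of a moduli space records the numerical inequalities that hold in every one-parameter family. Its cone of effective divisors records the inequalities that hold in families with a general member. For curves of genus $g$, the basic example of such an inequality is the slope inequality of Cornalba--Harris \cite{CH88} and Xiao \cite{Xia87}, which bounds the number of singular fibers by a multiple of the degree of the Hodge bundle.

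For K3 surfaces, the first case to consider is the moduli space $\F$ of quasi-polarized K3 surfaces of degree two. A general member is a double plane branched along a sextic. The members which are not double planes are called unigonal and form a divisor $P_1$. More generally, for each positive $d\equiv 0,1\bmod 4$ there is an irreducible Noether--Lefschetz divisor $P_d$ whose very general member has Picard lattice of discriminant $-d$. The period space $\C$ of cubic fourfolds is very similar. It carries the divisors $\C_d$, $d\equiv 0,2\bmod 6$, of Hassett \cite{Has00}, and the determinantal divisor $\C_2$ plays the role of $P_1$. If $\lambda$ denotes the Hodge class, then
\[
\Pic_\Q(\F)=\Q\lambda\oplus\Q P_1\qquad\text{and}\qquad \Pic_\Q(\C)=\Q\lambda\oplus\Q\,\C_2 .
\]
Neither space is projective, but both contain many complete curves, since their Baily--Borel boundaries have dimension one. We call a class \emph{nef} if it has non-negative degree on every complete curve.

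Previous work has concentrated on effective divisors. The cones spanned by Noether--Lefschetz divisors were studied in \cite{Pet15,BM19} and computed for these two spaces in \cite{BBFW24}; on $\F$ the generators are $P_1$ and $P_4$. Barros--He--Kiefer \cite{BHK26} introduced the slope
\[
s(\F)=\inf\left\{\alpha/\beta \;\middle|\; \beta>0\text{ and }\alpha\lambda-\beta P_1\text{ is effective}\right\}
\]
and proved that $1/1984\le s(\F)\le 150/57$. The positivity of the classes $\lambda+\beta P_1$ and $\lambda+\beta\,\C_2$ with $\beta\geq0$ is understood through the comparison with GIT due to Shah \cite{Sha80}, Looijenga \cite{Loo03,Loo09}, and Laza \cite{Laz10}. This leaves two questions.
\begin{enumerate}
\item\label{Q1} What is the other edge of the nef cone? That is, how many unigonal, respectively determinantal, fibers can a family have?
\item\label{Q2} What is the value of $s(\F)$?
\end{enumerate}

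We answer Question \eqref{Q1} completely. To our knowledge, the nef cone of $\mathcal F_{2d}$ was not known for any $d$.

\begin{theorem}\label{thm:nef}
The nef cones of $\F$ and $\C$ are
\[
\Nef(\F)=\langle 2\lambda+P_1,\;10\lambda-P_1\rangle_{\Q_{\ge0}},\qquad
\Nef(\C)=\langle 6\lambda+\C_2,\;18\lambda-\C_2\rangle_{\Q_{\ge0}}.
\]
Each of the four generators has degree zero on some complete curve.
\end{theorem}

The new edges come from the following inequality, in which the family is allowed to degenerate.

\begin{theorem}\label{thm:ineq}
Let $X$ be $\F$ or $\C$, let $B$ be a smooth projective connected curve, and let $f\colon B\to\overline X^{\rm BB}$ be a morphism whose image meets $\F\setminus P_1$, respectively $\C\setminus\C_2$. Then
\[
\deg f^*P_1\le 10\deg f^*\lambda,\qquad\text{respectively}\qquad \deg f^*\C_2\le 18\deg f^*\lambda,
\]
where the divisors on the left are taken on $f^{-1}(X)$. Both constants are optimal.
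\end{theorem}

A smooth unigonal fiber of a quasi-polarized family contributes at least $2$ to $\deg f^*P_1$, so there are at most $5\deg f^*\lambda$ such fibers.

The proof uses the quasi-pullbacks of the Borcherds form $\Phi_{12}$, which were introduced by Borcherds--Katzarkov--Pantev--Shepherd-Barron \cite{BKPS98} to study complete families of K3 surfaces. They give an inequality whose constant grows with the root system orthogonal to the family. When this root system is too large, we replace part of it by another lattice of the same genus. This moves the curve to a different place in the same moduli space, where a form of weight $5$ or $9$ is available.

\subsection{Applications to Noether--Lefschetz divisors}
Once the two extremal curves are known, the positivity of a Noether--Lefschetz divisor reduces to comparing coefficients of an Eisenstein series and of a theta series.

\begin{corollary}\label{cor:NL}
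The divisors $P_d$ with $d\neq1,4,8$ and $\C_d$ with $d\neq 2,6,12$ have positive degree on every complete curve. The six remaining divisors are not nef.
\end{corollary}

For instance, every complete curve in $\C$ meets the divisor $\C_8$ of cubics containing a plane and the Pfaffian divisor $\C_{14}$.

\subsection{Slope results}
We do not settle Question \eqref{Q2}, but we determine the slope to within a factor of $1.19$.

\begin{theorem}\label{thm:slope}
One has $s(\F)\ge 166/75$. Thus $2.21<s(\F)<2.64$.
\end{theorem}

The anticanonical class of $\F$ has slope $2$, which gives the following.

\begin{corollary}\label{cor:K}
The class $-K_{\F}$ is not pseudo-effective. In particular, no normal projective compactification of $\F$ is of Fano type or of Calabi--Yau type.
\end{corollary}

\section{Preliminaries}

For an even lattice $\Lambda$ of signature $(2,n)$, we write $\D(\Lambda)$ for its period domain and $\Ot(\Lambda)$ for the group of isometries that preserve $\D(\Lambda)$ and act trivially on $\Lambda^\vee/\Lambda$. Roots are vectors of square $-2$, and root lattices are negative definite. Put
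\[
\II_{2,18}=U^{\oplus2}\oplus E_8^{\oplus 2},\qquad \Lambda_i=\II_{2,18}\oplus A_i,\qquad M_i=U^{\oplus 2}\oplus A_i\qquad(i=1,2).
\]
Each of these lattices is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Nik79}. We have $\F=\D(\Lambda_1)/\Ot(\Lambda_1)$ and $\C=\D(\Lambda_2)/\Ot(\Lambda_2)$. Both rational Picard groups have dimension two; see \cite{BLMM17} and \cite[Tables 1 and 3]{BBFW24}.

\subsection{Heegner divisors and special vectors}
The divisor $P_d$ is the reduced image of the hyperplanes $x^\perp$ with $x$ primitive in $\Lambda_1^\vee$ and $x^2=-d/2$. Likewise $\C_d$ comes from the primitive $x\in\Lambda_2^\vee$ with $x^2=-d/3$. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, in each case these vectors form one orbit up to sign.

We call a vector of $\Lambda_i^\vee$ or $M_i^\vee$ \emph{special} if it has square $-1/2$ for $i=1$ and $-2/3$ for $i=2$. The reflection in a special vector lies in $\pm\Ot(\Lambda_i)$, so $P_1$ and $\C_2$ pull back to $2\sum_{\pm v}v^\perp$, the sum being over pairs of special vectors.

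\begin{lemma}\label{lem:special}
A point of $\D(\Lambda_1)$ is orthogonal to at most one pair $\pm v$ of special vectors. A point of $\D(\Lambda_2)$ is orthogonal to zero, one, or three pairs, and in the last case the signs can be chosen so that $v_1+v_2+v_3=0$.
\end{lemma}

\begin{proof}
Let $v\ne\pm v'$ be two such vectors. They span a negative definite plane, so $|\langle v,v'\rangle|<|v^2|$. Choose the signs so that $v\equiv v'\bmod\Lambda_i$. Then $\langle v,v'\rangle\equiv v^2\bmod\Z$. This is impossible for $i=1$. For $i=2$ it forces $\langle v,v'\rangle=1/3$, so $-v-v'$ is special. Any third such vector $v''$ in the same class satisfies $(v+v'+v'')^2=0$, hence equals $-v-v'$.
\end{proof}

\subsection{Three modular forms}\label{ss:forms}
We use the following holomorphic modular forms with character. All their zeros are simple.
\begin{itemize}
\item[(i)] The form $\Phi_{12}$ of weight $12$ for $\II_{2,26}$, which vanishes exactly on the hyperplanes orthogonal to roots \cite{Bor95}.
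\item[(ii)] Igusa's form of weight $5$ for $M_1$, which vanishes exactly on the hyperplanes orthogonal to special vectors \cite{Igu62}.
\item[(iii)] The form of weight $9$ for $M_2$, which vanishes exactly on the hyperplanes orthogonal to special vectors \cite{DK03}.
\end{itemize}

Embed $\Lambda_1$ and $\Lambda_2$ in $\II_{2,26}$ with orthogonal complements $E_7$ and $E_6$. These have $63$ and $36$ pairs of roots. The other roots of $\II_{2,26}$ whose hyperplanes meet $\D(\Lambda_i)$ are the roots of $\Lambda_i$ and the vectors $v+w$, where $v$ is special and $w$ is a minimal vector in the matching coset of $E_7^\vee$ or $E_6^\vee$. There are $56$, respectively $27$, choices for $w$. For $i=1$ the vector $2v$ is a root as well. Hence each special hyperplane is cut out by $57$, respectively $27$, pairs of roots. In particular, as in \cite{BKPS98}, the quasi-pullback of $\Phi_{12}$ to $\Lambda_1$ has weight $75$ and gives
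\begin{equation}\label{eq:150}
150\lambda=P_4+57P_1 .
\end{equation}

\subsection{Curves and quasi-pullbacks}
Let $f$ be a non-constant morphism from a smooth projective connected curve $B$ to the Baily--Borel compactification of $\D(\Lambda)/\Ot(\Lambda)$, and suppose that the preimage $B^\circ$ of the interior is non-empty. We write $\deg\lambda$ for $\deg f^*\lambda>0$. Our statements are unaffected by finite covers of $B$. We may therefore assume that $B^\circ$ maps to the quotient by a neat subgroup, and we let $\omega$ be the period map on the universal cover of $B^\circ$. Put
\[
S=\{x\in\Lambda\mid\langle x,\omega\rangle\equiv0\},\qquad T=S^\perp .
\]
The lattice $S$ is negative definite. Since $\omega$ is not constant, $T$ has rank at least $3$. After a further cover the monodromy lies in $\Ot(T)$. Then $B$ can also be viewed as a curve for any other even lattice of signature $(2,n')$ containing $T$, with the same $\deg\lambda$.

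Let $A=-A$ be an $\Ot(\Lambda)$-stable set of vectors in $\Lambda^\vee$ of fixed negative square. Let $\kappa(A)$ be the number of pairs $\pm x\in A\cap S_\Q$. The sum of the divisors of $\langle x,\omega\rangle$ over the remaining pairs descends to an effective divisor on $B^\circ$, whose degree we call $\nu(A)$. Each $\langle x,\omega\rangle$ is a section of $\lambda^{-1}$, so for $B^\circ=B$ we have
\begin{equation}\label{eq:int}
\Big(\sum_{\pm x\in A}x^\perp\Big)\cdot B=\nu(A)-\kappa(A)\deg\lambda .
\end{equation}

\begin{lemma}\label{lem:qp}
If there is a modular form $\Psi$ of weight $k$ with divisor $\sum_{\pm x\in A}x^\perp$, then
\[
\nu(A)\le(k+\kappa(A))\deg\lambda,
\]
with equality when $B^\circ=B$.
\end{lemma}

\begin{proof}
Divide $\Psi$ by the $\kappa(A)$ linear forms $\langle x,\cdot\rangle$ with $\pm x\in A\cap S_\Q$ and restrict to $\D(T)$. This is the quasi-pullback of \cite{BKPS98}, a modular form of weight $k+\kappa(A)$ whose divisor is cut out by the remaining hyperplanes. It is holomorphic at the cusps even when $T$ has small rank, since it is obtained by differentiating a Fourier expansion of $\Psi$ in the directions of $S$. None of the remaining hyperplanes contains the curve. So a power of this form pulls back to a non-zero section of the corresponding power of $\lambda$ on $B$, and we count its zeros.
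\end{proof}

\section{Generators of the nef cone}

In this section $B$ is a curve for $\Lambda=\Lambda_i$ as above. We write $\nu$ and $\kappa$ for the invariants attached to the set of special vectors, $R$ for the root system of $S$, and $|R^+|$ for its number of positive roots. The rank of $R$ is at most $18$ for $i=1$ and at most $19$ for $i=2$. Put $c_1=5$ and $c_2=9$. Our goal is to show that $\kappa=0$ implies $\nu\le c_i\deg\lambda$.

\begin{lemma}\label{lem:small}
If $\kappa=0$, then $57\nu\le(75+|R^+|)\deg\lambda$ for $i=1$, and $27\nu\le(48+|R^+|)\deg\lambda$ for $i=2$.
\end{lemma}

\begin{proof}
View $B$ as a curve for $\II_{2,26}$ and let $A$ be the set of roots. By Section \ref{ss:forms}, we have $\kappa(A)=63+|R^+|$ and $\nu(A)\ge57\nu$ for $i=1$. For $i=2$ we have $\kappa(A)=36+|R^+|$ and $\nu(A)\ge27\nu$. Now apply Lemma \ref{lem:qp} to $\Phi_{12}$.
\end{proof}

\begin{lemma}\label{lem:2E8}
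If $S$ contains $E_8^{\oplus2}$, then $\nu\le(c_i+\kappa)\deg\lambda$, with equality when $B^\circ=B$.
\end{lemma}

\begin{proof}
We have $\Lambda\cong E_8^{\oplus2}\oplus M_i$, and the curve lies in $\D(M_i)$. Let $v$ be a special vector orthogonal to some point of the curve. Both components of $v$ are orthogonal to that point, so they have non-positive square. Since $v^2>-2$, the component in $E_8^{\oplus2}$ vanishes. Thus $\nu$ and $\kappa$ can be computed in $M_i$, and we apply Lemma \ref{lem:qp} to the form of weight $c_i$.
\end{proof}

Root systems with a large component of type $D$ are covered by neither lemma. We remove them as follows. Suppose that $S$ contains a sublattice $W\cong D_k$, not necessarily primitive, with $k=10$ or $11$. Let $W'=E_8\oplus D_{k-8}$, where $D_2=A_1^{\oplus2}$ and $D_3=A_3$. The lattices $W$ and $W'$ have the same rank and isomorphic discriminant forms. The isotropic subgroup which defines $\Lambda$ as an overlattice of $W\oplus W^\perp$ therefore defines an even overlattice $\Lambda'$ of $W'\oplus W^\perp$. It has the same signature and discriminant form as $\Lambda$, so $\Lambda'\cong\Lambda_i$. By construction,
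\begin{equation}\label{eq:same}
\Lambda^\vee\cap W^\perp_\Q=\Lambda'^\vee\cap W^\perp_\Q .
\end{equation}
Since $T\subset W^\perp$, we may view $B$ as a curve for $\Lambda'$. We denote its new invariants by $S',\nu',\kappa'$. The lattice $S'$ contains $W'\oplus(S\cap W^\perp)$.

\begin{lemma}\label{lem:switch}
Assume that $\kappa=0$.
\begin{itemize}
\item[(i)] If $k=11$, then $\kappa'=0$ and $\nu'=\nu$.
\item[(ii)] If $k=10$ and $i=2$, then $\nu\le\nu'$. If moreover $\kappa'>0$, then $2\nu\le\nu'$.
\end{itemize}
\end{lemma}

\begin{proof}
A special vector orthogonal to a point of the curve has a component of square at least $-2/3$ in $W^\vee$, respectively $W'^\vee$. The non-zero vectors of $D_{10}^\vee$, $D_{11}^\vee$, and $(E_8\oplus A_3)^\vee$ have square at most $-3/4$. For these three lattices the component is therefore zero. Together with \eqref{eq:same}, this proves (i) and the first claim of (ii).

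Now let $v_1\in S'_\Q$ be special. Since $\kappa=0$, we have $v_1\notin W^\perp_\Q$. Consider a point where a special vector $v\in W^\perp_\Q$ contributes to $\nu$. By Lemma \ref{lem:special}, the special vectors of $\Lambda'^\vee$ orthogonal to this point are, up to sign, $v_1$, $v$, and a vector $v'$ with $v_1+v+v'=0$. Then $v'\notin W_\Q^\perp$ and $\langle v',\omega\rangle=-\langle v,\omega\rangle$. So the point contributes twice as much to $\nu'$ as to $\nu$.
\end{proof}

\begin{proposition}\label{prop:main}
If $\kappa=0$, then $\nu\le c_i\deg\lambda$.
\end{proposition}

\begin{proof}
If $R$ contains $D_{11}$, we apply Lemma \ref{lem:switch}(i). This creates a summand $E_8$ and preserves any summand $E_8$ already present. After at most two steps, $R$ either contains $E_8^{\oplus2}$ or does not contain $D_{11}$. The first case is Lemma \ref{lem:2E8}. So assume that $R$ has at most one component $E_8$ and does not contain $D_{11}$. By Lemma \ref{lem:small} we are done if
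\begin{equation}\label{eq:roots}
|R^+|\le210\quad(i=1),\qquad |R^+|\le195\quad(i=2).
\end{equation}

A component of rank $r$ and Coxeter number $h$ has $rh/2$ positive roots. If $R$ has no component $E_8$, then all its Coxeter numbers are at most $20$, and $|R^+|\le190$. Suppose then that $R=E_8\oplus R_0$.

For $i=1$, the system $R_0$ has rank at most $10$ and Coxeter numbers at most $18$. Hence $|R^+|\le120+90$.

For $i=2$, the system $R_0$ has rank at most $11$. Assume first that it does not contain $D_{10}$. If it has a component $E_7$, $D_9$, or $D_8$, then $|R_0^+|$ is at most $63+12$, $72+3$, or $56+6$, respectively. Otherwise its Coxeter numbers are at most $12$, and $|R_0^+|\le66$. In all these cases \eqref{eq:roots} holds.

It remains to treat the case where $i=2$ and $R\supset E_8\oplus D_{10}$. Take $W=D_{10}$. Then $S'\supset E_8^{\oplus2}$, so $\nu'\le(9+\kappa')\deg\lambda$ by Lemma \ref{lem:2E8}. If $\kappa'=0$, then $\nu\le\nu'\le9\deg\lambda$. If $\kappa'>0$, then $\kappa'\le3$ by Lemma \ref{lem:special}, and Lemma \ref{lem:switch}(ii) gives $\nu\le6\deg\lambda$.
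\end{proof}

\subsection{The extremal curves}
The modular varieties of $M_1$, $M_2$, and $\II_{2,18}$ have dimensions $3$, $4$, and $18$, and their Baily--Borel boundaries have dimension one. A very general complete intersection curve for a multiple of $\lambda$ is therefore complete and lies in none of their Heegner divisors. Let $\gamma^+$ and $\gamma^-$ be the curves for $\Lambda_i$ obtained in this way from $M_i$ and from $\II_{2,18}$.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
We may assume that $f$ is non-constant. The hypothesis says that $\kappa=0$, and the left-hand side equals $2\nu$. So the inequality is Proposition \ref{prop:main}. By Lemma \ref{lem:2E8}, it is an equality for $\gamma^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Let $u$ be $\frac12P_1$ or $\frac12\C_2$, and let $B$ be a complete curve. By \eqref{eq:int} we have $u\cdot B=\nu-\kappa\deg\lambda$. If $\kappa=0$, then $0\le u\cdot B\le c_i\deg\lambda$. If $(i,\kappa)$ is $(1,1)$ or $(2,3)$, then $\nu=0$ by Lemma \ref{lem:special}, so $u\cdot B=-\kappa\deg\lambda$. This case occurs for $\gamma^-$.

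Finally, let $(i,\kappa)=(2,1)$. We may assume that the special vector $v_1\in S_\Q$ lies in $A_2^\vee$. Its orthogonal complement in $\Lambda_2$ is then $\Lambda_1$. If $w\in\Lambda_1^\vee$ is special, then the vectors $w\pm\frac12v_1$ are special in $\Lambda_2^\vee$. By Lemma \ref{lem:special}, every other special hyperplane meeting $v_1^\perp$ arises in this way. As a curve for $\Lambda_1$, the curve $B$ thus has invariants $\kappa_1=0$ and $\nu_1=\nu/2$. Proposition \ref{prop:main} gives $\nu\le10\deg\lambda$, so $-\deg\lambda\le u\cdot B\le9\deg\lambda$.

In conclusion, the ratio $(u\cdot B)/\deg\lambda$ lies in $[-1,5]$ on $\F$ and in $[-3,9]$ on $\C$, and the endpoints are attained by $\gamma^-$ and $\gamma^+$. These two curves therefore span the cone of complete curves, and the theorem follows by duality.
\end{proof}

\subsection{Noether--Lefschetz divisors}
By Kudla's theorem \cite[Theorem I]{Kud03}, the degrees of Heegner divisors on a complete intersection curve for $\lambda$ are proportional to the coefficients of an Eisenstein series. This is used in the same form in \cite[Section 4]{BBFW24}. For $\II_{2,18}$, $M_1$, and $M_2$, the sums of the components of these series are, respectively (see \cite{BK01}),
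\begin{gather*}
1-264\sum_{a\ge1}\sigma_9(a)q^a,\\
1-10q^{1/4}-70q-48q^{5/4}-120q^2-\cdots,\qquad 1-18q^{1/3}-90q-234q^{4/3}-216q^2-\cdots.
\end{gather*}
Here the coefficient of $q^a$ is $-2\nu(A)/\deg\lambda$, where $A$ is the set of all vectors of square $-2a$ in the dual lattice.

\begin{proof}[Proof of Corollary \ref{cor:NL}]
Let $m=d/4$ for $i=1$ and $m=d/6$ for $i=2$, and let $A$ be the set of primitive vectors of square $-2m$ in $\Lambda_i^\vee$. Put $\bar\nu=\nu(A)/\deg\lambda$. By \eqref{eq:int}, it suffices to find the sign of $\bar\nu-\kappa(A)$ on $\gamma^+$ and on $\gamma^-$. For both curves $\Lambda_i=S\oplus T$, and a vector $x_S+x_T$ is primitive as soon as one of its components is.

Consider $\gamma^+$, for which $S=E_8^{\oplus2}$. For $a\geq1$ this lattice has $480\sigma_7(a)$ vectors of square $-2a$. If $m\notin\Z$, then $\kappa(A)=0$, and taking $x_T$ special shows that $\bar\nu>0$. The roots which are primitive in $M_i^\vee$ contribute $30$ for $i=1$ and $45$ for $i=2$. So for $m=1$ we have $\bar\nu\le45<240=\kappa(A)$. For $m=2$ we have
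\[
\bar\nu\le480\cdot45+108<30960=\kappa(A).
\]
For an integer $m\ge3$ we have $\sigma_7(m)/\sigma_7(m-1)\le\zeta(7)(3/2)^7<18$. Taking $x_T$ to be a primitive root gives
\[
\bar\nu\ge30\cdot480\,\sigma_7(m-1)>240\,\sigma_7(m)\ge\kappa(A).
\]

Now consider $\gamma^-$, for which $S=A_i$. We know that $P_1$ and $\C_2$ have negative degree on it, so let $m\ge1$. For $i=1$ we have $\kappa(A)=0$, and taking $x_T$ primitive shows that $\bar\nu>0$. For $i=2$ and $m=1$ we have $\bar\nu\ge132>3=\kappa(A)$. For $i=2$ and $m>1$, put $a=\lceil m\rceil-1\geq1$. Take for $x_S$ a special vector or a root of $A_2$, both of which are primitive in $A_2^\vee$, and for $x_T$ any vector of square $-2a$. This gives $\bar\nu\ge132\sigma_9(a)$. On the other hand, $A_2^\vee$ has $6\sum_{e\mid 3m}\left(\frac{-3}{e}\right)\le18m$ vectors of square $-2m$. Hence $\kappa(A)\le9m\le18a<\bar\nu$.
\end{proof}

\section{The slope of effective divisors}

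Theorem \ref{thm:slope} is a consequence of the following bound.

\begin{proposition}\label{prop:slope}
Let $F\neq0$ be a modular form of weight $k$ and trivial character for $\Ot(\Lambda_1)$ which vanishes to order $j>0$ along the special hyperplanes. Then $75k\ge83j$.
\end{proposition}

We first show that vanishing to order $j$ forces many Fourier coefficients of $F$ to be zero. We then bound the weight from below by means of a leading Fourier--Jacobi coefficient, a technique used for Siegel modular forms in \cite{Aok00}.

\subsection{The support of the Fourier expansion}
Let $\mathsf D=D_{16}\cup\big(D_{16}+(\frac12,\dots,\frac12)\big)\subset\mathbb R^{16}$. It is an even unimodular lattice for the Euclidean product $r\cdot r'$. The Weyl group $W(D_{16})$ acts on it by permutations and even sign changes. Let $L_0=\Z\times\mathsf D\times\Z$ with the form
\[
\langle(n,r,m),(n',r',m')\rangle=nm'+n'm-r\cdot r',
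\]
and let $L=L_0\oplus A_1$. Then $\Lambda_1\cong U\oplus L$, and $L^\vee=L_0\oplus\Z v$ with $v$ special. Write $e(x)=e^{2\pi ix}$. On the tube domain we have
\[
F=\sum_{\ell\in L_0}p_\ell(\eta)\,e(\langle\ell,Z\rangle),\qquad p_\ell(\eta)=\sum_{t\in\Z}c(\ell+tv)\eta^t,\qquad \eta=e(\langle v,Z\rangle).
\]
The coefficients $c$ are supported in the closed positive cone, and they are invariant under the group $\mathrm O^+(L)$ of isometries preserving this cone. Thus $p_\ell$ is a Laurent polynomial invariant under $\eta\mapsto\eta^{-1}$. It vanishes to order at least $j$ at $\eta=1$. Hence, if $p_\ell\ne0$, its top exponent is at least $j/2$.

\begin{lemma}\label{lem:support}
Let $\ell=(n,r,m)$ be such that $p_\ell\ne0$. Then
\begin{itemize}
\item[(i)] $m\ge j/2$,
\item[(ii)] $\langle\ell,y\rangle\ge j$ for every $y\in L_0$ in the positive cone with $y^2=4$.
\end{itemize}
\end{lemma}

\begin{proof}
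For (i), fix $r$ and $m$, choose $n$ minimal, and let $t$ be the top exponent of $p_\ell$. The map
\[
(n,r,m)+tv\longmapsto(n-t+m,r,m)+(t-2m)v
\]
lies in $\mathrm O^+(L)$. The minimality of $n$ then gives $m\ge t\ge j/2$.

For (ii), note that $b=y+2v\in L$ has square $2$. So $g(x)=\langle x,b\rangle b-x$ is an involution in $\mathrm O^+(L)$, and $g(y)=3y+8v$. Choose $\ell$ with $p_\ell\neq0$ minimizing the non-negative integer $\langle\ell,y\rangle$, and let $t$ be the top exponent of $p_\ell$. Then
\[
\langle\ell,y\rangle\le\langle g(\ell+tv),y\rangle=\langle\ell+tv,3y+8v\rangle=3\langle\ell,y\rangle-4t .
\]
Hence $\langle\ell,y\rangle\ge2t\ge j$.
\end{proof}

\subsection{Multiplicities and Newton polytopes}
The next lemma is proved by the kind of induction that Keel--McKernan \cite{KM96} use for symmetric divisors on $\overline M_{0,n}$.

\begin{lemma}\label{lem:poly}
Let $N(X_1,\dots,X_{16})$ be a non-zero symmetric polynomial with multiplicity at least $\mu$ at both points $\pm(2,\dots,2)$. Then $N$ contains a monomial $X^a$ such that
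\[
a_1+\dots+a_i\ge\mu\Big(1-\frac{(16-i)(15-i)}{240}\Big)\qquad\text{for }1\le i\le15.
\]
\end{lemma}

\begin{proof}
For a non-zero homogeneous symmetric polynomial $H$ in $h$ variables, put
\[
\mu(H)=\tfrac12\big(\deg H+\mult_{(1,\dots,1)}H\big).
\]
Let $\delta$ be its degree in $X_1$. The polynomial $(X_1\cdots X_h)^\delta H(X_1^{-1},\dots,X_h^{-1})$ has degree $h\delta-\deg H$ and the same multiplicity as $H$ at $(1,\dots,1)$. Therefore $\delta\ge2\mu(H)/h$. The coefficient $H'=\partial_1^\delta H/\delta!$ of $X_1^\delta$ is homogeneous and symmetric in the other variables, and $\mu(H')\ge\mu(H)-\delta$.

Let $D=\deg N$. A partial derivative of $N$ of order $i$ restricts on the diagonal line to a polynomial of degree at most $D-i$ with at least $2(\mu-i)$ zeros. So $N$ vanishes to order at least $2\mu-D$ along the diagonal, and so does its top homogeneous component $H$. This means that $\mu(H)\ge\mu$.

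Let $X^a$ be the lexicographically leading monomial of $H$, and put $b_i=\mu-a_1-\dots-a_i$. Applying the first paragraph to the successive leading coefficients of $H$ gives $a_{i+1}\ge2b_i/(16-i)$, that is, $b_{i+1}\le\frac{14-i}{16-i}\,b_i$. Hence $b_i\le\mu(16-i)(15-i)/240$.
\end{proof}

Let $\varepsilon=(1,0,\dots,0)$ and $x=(2,1^{10},0^5)$, where the exponents denote repeated entries. Note that $x$ and $2\varepsilon$ lie in $\mathsf D$, and that $w\varepsilon-\varepsilon\in\mathsf D$ for all $w\in W(D_{16})$.

\begin{lemma}\label{lem:trig}
Let $P(z)=\sum_{r\in\mathsf D}\alpha_re(r\cdot z)$ be a non-zero finite sum which is invariant under $W(D_{16})$. Suppose that $P$ has multiplicity at least $\mu_0$ at $z=0$ and at least $\mu_1$ at $z=\varepsilon$. Then
\[
\max_{\alpha_r\ne0}\;r\cdot\varepsilon\ge\frac{\mu_0+\mu_1}{32}\qquad\text{and}\qquad\max_{\alpha_r\ne0}\;r\cdot x\ge\frac{25}{96}(\mu_0+\mu_1).
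\]
\end{lemma}

\begin{proof}
Let $\sigma$ change the sign of $z_{16}$, and set
\[
N(z)=P(z)\,P(z+\varepsilon)\,P(\sigma z)\,P(\sigma z+\varepsilon).
\]
Since $P$ is periodic under $\mathsf D$, the function $N$ is invariant under all permutations, all sign changes, and translations by $\Z^{16}$. So it is a symmetric polynomial in the variables $X_i=2\cos2\pi z_i$. It has multiplicity at least $2(\mu_0+\mu_1)$ at $z=0$, hence at least $\mu=\mu_0+\mu_1$ at $X=(2,\dots,2)$. It is also invariant under translation by $(\frac12,\dots,\frac12)$, which sends $X$ to $-X$.

The cases $i=1$ and $i=11$ of Lemma \ref{lem:poly} now give a monomial $X^a$ with
\[
a\cdot\varepsilon\ge\frac\mu8,\qquad a\cdot x\ge\frac\mu8+\frac{11\mu}{12}=\frac{25\mu}{24}.
\]
A linear form with non-negative coefficients has the same maximum on the monomials of $N$ as on its Fourier exponents. This is clear for a generic form with positive coefficients and follows in general by continuity. Finally, $\sigma$ fixes $\varepsilon$ and $x$, so each of the two maxima for $N$ is four times the corresponding maximum for $P$.
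\end{proof}

\subsection{The leading Fourier--Jacobi coefficient}

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Divide $F$ by $\langle v,Z\rangle^j$ and restrict to $v^\perp$. We obtain a non-zero modular form of weight $K=k+j$ for $\mathrm O^+(U\oplus L_0)$,
\[
G=\sum_{(n,r,m)\in L_0}g(n,r,m)\,q^ne(r\cdot z)\,\xi^m,\qquad q=e(\tau).
\]
Here $g(\ell)$ is a constant multiple of $p_\ell^{(j)}(1)$, so Lemma \ref{lem:support} applies to every exponent of $G$.

Let $m$ be the least exponent of $\xi$ that occurs. After replacing $F$ by $F^2$, we may assume that $m$ is even. The coefficient $\phi(\tau,z)$ of $\xi^m$ is a $W(D_{16})$-invariant Jacobi form of weight $K$ and index $m$ for $\mathsf D$. Write
\[
\phi=q^nP(z)+\cdots,\qquad \psi:=q^{m/2}e(m\,\varepsilon\cdot z)\,\phi(\tau,z+\tau\varepsilon)=q^{n'}P'(z)+\cdots
\]
with $P,P'\ne0$, where the dots stand for higher powers of $q$. Since $w\varepsilon\equiv\varepsilon\bmod\mathsf D$, the elliptic transformation law shows that $\psi$ is also $W(D_{16})$-invariant. Thus $P$ and $P'$ are finite sums of the type considered in Lemma \ref{lem:trig}. The symmetry $g(n,r,m)=g(m,r,n)$ and Lemma \ref{lem:support}(i) give
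\begin{equation}\label{eq:nm}
n\ge m\ge j/2 .
\end{equation}

Let $\mu_0$ and $\mu_1$ be the multiplicities of $\phi$ along $z=0$ and $z=\varepsilon$. The Taylor coefficients of $\phi$ of degree $\mu_0$ at $z=0$ are modular forms of weight $K+\mu_0$ for $\mathrm{SL}_2(\Z)$. They are divisible by $q^n$ and not all zero, so the valence formula gives
\begin{equation}\label{eq:mu0}
\mu_0\ge12n-K .
\end{equation}

The group $\mathrm{SL}_2(\Z)$ permutes the three $2$-torsion sections $z=\varepsilon$, $z=\tau\varepsilon$, and $z=(1+\tau)\varepsilon$ transitively, so $\phi$ has multiplicity $\mu_1$ along each of them. The product
\[
\phi(\tau,z+\varepsilon)\,\psi(\tau,z)\,\psi(\tau,z+\varepsilon)
\]
transforms under $\mathrm{SL}_2(\Z)$ like a Jacobi form of weight $3K$ and index $3m$, up to roots of unity; compare \cite[\S1]{EZ85}. It has multiplicity $3\mu_1$ along $z=0$ and is divisible by $q^{n+2n'}$. The valence formula now gives
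\begin{equation}\label{eq:mu1}
\mu_1\ge4n+8n'-K .
\end{equation}

A term $q^{n'}e(r'\cdot z)$ of $\psi$ comes from a term of $\phi$ with $q$-exponent $n'-r'\cdot\varepsilon+m/2$. This exponent is at least $n$, so $r'\cdot\varepsilon\le n'-n+m/2$. Moreover, $P'$ has multiplicity at least $\mu_1$ at both $0$ and $\varepsilon$. The first inequality of Lemma \ref{lem:trig} therefore gives $\mu_1\le16(n'-n)+8m$. Using this to eliminate $n'$ from \eqref{eq:mu1}, we find $\mu_1\ge24n-8m-2K$. Together with \eqref{eq:mu0}, this yields
\begin{equation}\label{eq:lower}
\mu_0+\mu_1\ge36n-8m-3K .
\end{equation}

The vector $y=(3,x,3)\in L_0$ has square $18-14=4$. By Lemma \ref{lem:support}(ii), every exponent $r$ of $P$ satisfies $r\cdot x\le3n+3m-j$. The second inequality of Lemma \ref{lem:trig} gives
\begin{equation}\label{eq:upper}
25(\mu_0+\mu_1)\le96(3n+3m-j).
\end{equation}
Combining \eqref{eq:lower}, \eqref{eq:upper}, and \eqref{eq:nm}, we obtain
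\[
75K\ge612n-488m+96j\ge124m+96j\ge158j .
\]
Since $K=k+j$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $E$ be an effective divisor of class $\alpha\lambda-\beta P_1$ with $\beta>0$. For sufficiently divisible $a$, the divisor $a(E+\beta P_1)$ is cut out by a modular form of weight $k=a\alpha$ and trivial character. This form vanishes to order $j\ge2a\beta$ along the special hyperplanes. Hence $\alpha/\beta\ge2k/j\ge166/75$. The upper bound is the slope $150/57$ of $P_4$, given by \eqref{eq:150}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
The map $\D(\Lambda_1)\to\F$ is simply branched along $P_1+P_4$; see \cite[Corollaries 2.13 and 3.3]{GHS07}. Using \eqref{eq:150}, we get
\[
-K_{\F}=-19\lambda+\tfrac12(P_1+P_4)=56\lambda-28P_1 .
\]
This class has slope $2<166/75$, so it lies outside the closure of the effective cone. Suppose that a normal compactification $Y$ carried an effective $\Q$-divisor $\Delta$ with $-(K_Y+\Delta)$ ample or $\Q$-linearly trivial. Restricting to $\F$ would then show that $-K_{\F}$ is $\Q$-effective, a contradiction.
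\end{proof}

\end{document}
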